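\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks[1]
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection\hspace{8pt}}{3pt}{}[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\SN{\mathbb{S}_N}
\def\K{\mathcal{K}}
\def\ind{\mathbf{1}}
\def\LIM{\overline{\lim}_{m,N}\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\mid}{\,\vert\,}

\title{Propagation and generation of Fisher information chaos\\ in Kac's particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

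\begin{abstract}
We prove that Fisher information chaos, the strongest of the standard notions of chaos in Kac's program, is propagated by Kac's particle system for hard spheres. The Fisher information per particle converges uniformly in time, and nothing is assumed beyond the property itself at time zero. We also show that this form of chaos is generated by the dynamics. For Kac chaotic data whose squared score is uniformly integrable, the excess of Fisher information over that of the Boltzmann solution decays exponentially, and we find the best contraction factor for every initial density and every time. Both results come from an asymptotic formula for the logarithmic gradient of the full $N$-particle density. Kac's one-dimensional model is covered as well.
\end{abstract}

\section{Introduction}

\subsection{Chaotic sequences}

This article concerns the time evolution of Fisher information chaos. Except in Section \ref{sec:kac}, the state space is \emph{Boltzmann's sphere}
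\[
\SN=\Big\{V=(v_1,\dots,v_N)\in(\RR^3)^N:\ \sum_i v_i=0,\ \sum_i|v_i|^2=3N\Big\}.
\]
We write $\sigma^N$ for its uniform probability measure, $\nabla$ for its gradient, and $\gamma$ for the standard Gaussian density on $\RR^3$.

\begin{defi}[score and Fisher information]
Let $F^N=h\,\sigma^N$ be a probability measure with $\sqrt h\in H^1(\SN)$. Its \emph{score} is the tangent field $S=(S_1,\dots,S_N)=\nabla h/h$, and $I(F^N\mid\sigma^N)=\int|S|^2dF^N$. For a probability density $f$ on $\RR^3$ with finite energy and $\sqrt f\in H^1$, the score is $s=\nabla f/f+v$ (with $s=0$ where $f=0$), and $I(f\mid\gamma)=\int|s|^2f$. In all other cases $I=+\infty$.
\end{defi}

\begin{defi}[Fisher information chaos]
Let $F^N$ be symmetric probability measures on $\SN$, and let $f$ be a probability measure on $\RR^3$ with $\int|v|^2df=3$. The sequence $(F^N)$ is \emph{Kac chaotic} to $f$ if each $k$-particle marginal converges weakly to $f^{\otimes k}$. We call it \emph{admissible} if in addition $\sup_N\frac1NI(F^N\mid\sigma^N)<\infty$. An admissible sequence is \emph{Fisher information chaotic} to $f$ if
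\[
\lim_{N\to\infty}\frac1N I(F^N\mid\sigma^N)=I(f\mid\gamma).
\]
\end{defi}

Replacing $I$ by the relative entropy gives \emph{entropic chaos}, introduced in \cite{CCLLV}. Fisher information chaos is due to Hauray and Mischler \cite{HM}. Under moment conditions it implies entropic chaos; see \cite{HM} for Kac's sphere and \cite{Carrapatoso} for Boltzmann's sphere. It is a statement about the full density: by Corollary \ref{cor:char} below, it says that the derivative of $\log h$ with respect to one velocity asymptotically does not depend on the other $N-1$ velocities.

Cortez and Tossounian \cite{CT} showed that rescaling $f^{\otimes N}$ to Kac's sphere gives a Fisher information chaotic sequence whenever $f$ has unit energy and finite Fisher information. Such sequences are built to serve as initial data for Kac's particle system. Our starting point is the question of whether the property survives the evolution.

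\subsection{Kac's particle system}

For $O$ in the orthogonal group $O(3)$, with Haar probability measure $dO$, a collision sends $(v,w)$ to
\[
v'=\frac{v+w}2+O\,\frac{v-w}2,\qquad w'=\frac{v+w}2-O\,\frac{v-w}2 .
\]
Applied to $(v_k,v_l)$, this is a linear isometry $R_{kl}=R_{kl,O}$ of $\SN$. Put $B_{kl}=|v_k-v_l|$ and $E_{kl}\phi=\int\phi\circ R_{kl}\,dO$. \emph{Kac's particle system for hard spheres} is the jump process $V(t)$ with generator
\[
L=\frac1N\sum_{k<l}B_{kl}(E_{kl}-1).
\]
Its law is $F^N_t=h_t\sigma^N$ with $h_t=e^{tL}h_0$. The limit equation is the homogeneous Boltzmann equation
\begin{equation}\label{eq:B}
\partial_tf_t=Q^+_t-\nu_tf_t,\qquad Q_t^+(v)=\iint|v-w|f_t(v')f_t(w')\,dO\,dw,\qquad \nu_t=|\cdot|*f_t .
\end{equation}
For a centered density $f_0$ with energy $3$ and finite entropy, \eqref{eq:B} has a unique energy-conserving solution \cite{MW}. This solution satisfies $f_t>0$ a.e.\ for $t>0$ \cite{PW}, and $f_t\to\gamma$ in $L^1$ \cite{LM2}.

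Kac \cite{Kac} proved that Kac chaos propagates in his one-dimensional model, and he conjectured the analogous statement for the entropy. For hard spheres, propagation of Kac chaos is due to Sznitman \cite{Sznitman}, with rates in \cite{MM,Norris,Heydecker}. Propagation of entropic chaos was proved by Mischler and Mouhot \cite{MM}.

For the Fisher information, the available results are one-sided. It decreases along the particle system for Maxwell molecules \cite{MM}. Following the work of Guillen and Silvestre \cite{GS} and of Imbert, Silvestre and Villani \cite{ISV} on the limit equations, the same was shown for the Landau system \cite{CG} and for moderately soft potentials \cite{FM}. These bounds are used to obtain weaker forms of chaos, and they do not identify the limit of $\frac1NI(F_t^N\mid\sigma^N)$. For mean-field diffusions with smooth coefficients, Grass, Guillin and Poquet \cite{GGP} estimate the relative Fisher information of $k$-particle marginals. To our knowledge, propagation of Fisher information chaos has not been proved for Kac's model or for any Boltzmann kernel.

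The argument used for the entropy in \cite{MM} relies on the convexity of the entropy production. The dissipation of the Fisher information involves instead the relative Fisher information between $F^N$ and its image under a collision, and relative Fisher information is not a convex functional.

\subsection{Main contribution and structure of the article}

Our first main result, Theorem \ref{thm:prop}, states that Fisher information chaos at time $0$ implies
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\Big|\frac1NI(F_t^N\mid\sigma^N)-I(f_t\mid\gamma)\Big|=0 .
\]
No higher moment, smoothness or lower bound is required.

The second, Theorem \ref{thm:gen}, applies to data that are not Fisher information chaotic. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
\Delta(t)=\limsup_{N\to\infty}\frac1NI(F_t^N\mid\sigma^N)-I(f_t\mid\gamma),\\
\Lambda_t=\int_0^t\nu_\tau\,d\tau,\qquad \pi_t=e^{-\Lambda_t}\frac{f_0}{f_t},\qquad \kappa_t=\esssup_{v}\ \pi_t(v)e^{-\Lambda_t(v)} .
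\end{gathered}
\end{equation}
We call $\Delta(t)$ the \emph{defect}. By \eqref{eq:B}, $0\le\pi_t\le1$; it is the probability that a particle seen with velocity $v$ at time $t$ has never collided. If $|S_1(0)|^2$ is uniformly integrable, we prove that
\[
\Delta(t)\le\kappa_t\,\Delta(0).
\]
The factor $\kappa_t$ decays exponentially, and it is optimal for every $f_0$ and every $t$.

Both results follow from Theorem \ref{thm:score}, which computes the score of a tagged particle for all admissible data. Its deviation from the Boltzmann score is carried entirely by the event that the particle has not yet collided.

The proof has three ingredients. First, after a bounded function is evolved for a positive time, a typical collision changes it very little, because the total rate is of order $N$ while the quadratic variation is bounded. This is in the spirit of noise sensitivity \cite{BKS}. It makes the function almost independent of any fixed number of untagged velocities. Second, once many velocities are integrated out, exchangeability and the Fisher information bound identify the conditional law of a colliding pair. Third, the gain operator is compact, as in Lions' theorem \cite{Lions}, which upgrades weak convergence of the score to strong convergence after one collision.

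Section \ref{sec:static} studies conditional laws, and Section \ref{sec:apriori} collects estimates along the flow. The score is computed in Section \ref{sec:score}, and the two main theorems are proved in Section \ref{sec:fisher}. Section \ref{sec:kac} treats Kac's one-dimensional model, including the initial data of \cite{CT}. Open questions are in Section \ref{sec:conclusion}, and technical proofs are in the Appendix.

\subsection{Notation}
\begin{itemize}
\item $V$ has law $F^N$, or $F_t^N$ if a time is present, and $S(t)$ is the score of $F_t^N$ evaluated at $V(t)$. By symmetry, $\frac1NI(F^N\mid\sigma^N)=\EE|S_1|^2$. Uniform integrability is always with respect to $N$.
\item $V_{>m}=(v_{m+1},\dots,v_N)$, and $\LIM$ means $\limsup_{m\to\infty}\limsup_{N\to\infty}$.
\item $\hat z$ is the direction of $v-w$ or of $v_1-v_2$, and $\langle v\rangle=(1+|v|^2)^{1/2}$.
\item $D_\rho$ is the centered ball of radius $\rho$ in $\RR^6$, and $\Psi^\delta$ is the mollification of $\Psi$ at scale $\delta$.
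\item Constants $c,C$ do not depend on $N$.
\end{itemize}
We use the logarithmic Sobolev inequality on a sphere of dimension $d$ and radius $r$ \cite{MuW}: for a density $g$ with respect to the uniform probability measure,
\begin{equation}\label{eq:LSI}
\int g\log g\le\frac{r^2}{2d}\int\frac{|\nabla g|^2}g .
\end{equation}

\section{Conditional laws of chaotic sequences}\label{sec:static}

In this section $(F^N)$ is admissible with limit $f$. Since $\EE|v_1|^2=3=\int|v|^2df$, the variable $|v_1|^2$ is uniformly integrable. Hence $f$ is centered and $|S_1|(1+|v_1|+|v_2|)$ is uniformly integrable. Since $S$ is tangent to $\SN$,
\begin{equation}\label{eq:tangent}
\sum_iS_i=0,\qquad\sum_iS_i\cdot v_i=0 .
\end{equation}
Let $p=p(v,w;V_{>m})$ be the conditional density of $(v_1,v_2)$ given $V_{>m}$. For a bounded $\psi:\RR^3\to\RR^3$ put
\[
\K\psi(v,w)=|v-w|\int(1+O^T)\psi(v')\,dO .
\]

\begin{prop}[conditional law of a pair]\label{prop:static}
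The measure $f$ has a density with $I(f\mid\gamma)<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] $\LIM\EE\|p-f\otimes f\|_{L^1}=0$. In particular, the first two marginals of $F^N$ converge in $L^1$.
\item[(ii)] For every bounded measurable $\psi:\RR^3\to\RR^3$,
\[
\EE|S_1-\psi(v_1)|^2=\frac1NI(F^N\mid\sigma^N)-I(f\mid\gamma)+\|s-\psi\|^2_{L^2(f)}+o(1).
\]
\item[(iii)] Let $\psi=\psi^{N,m}(v;V_{>m})$ be measurable with $|\psi|\le1$, and let $\K$ act on the variable $v$. Then
\[
\LIM\Big|\EE[S_1\cdot\K\psi(v_1,v_2)]-\EE\iint f(v)f(w)\,s(v)\cdot\K\psi(v,w)\,dv\,dw\Big|=0 .
\]
\end{enumerate}
\end{prop}

Part (iii) needs the following smoothing estimate, proved in the Appendix.

\begin{lem}\label{lem:K}
For each $\rho$, $\|\K\psi\|_{L^\infty(D_\rho)}+\|\K\psi\|_{H^1(D_\rho)}\le C_\rho\|\psi\|_\infty$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:static}]
\emph{Step 1: the gradient of $p$.} Let $n=m-2$, $u=\frac1n\sum_{j=3}^mv_j$ and $r^2=\sum_{j=3}^m|v_j-u|^2$. By the conservation laws, $u$ and $r$ are functions of $(v_1,v_2,V_{>m})$, with $\partial u/\partial v_1=-\frac1n\mathrm{Id}$ and $\nabla_{v_1}r=-(v_1-u)/r$.

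Under $\sigma^N$, given $V_{>m}$, the pair $(v_1,v_2)$ has density proportional to $r^{3n-5}$. Given this pair as well, $v_j=u+ry_j$ for $3\le j\le m$, with $y$ uniform on the unit sphere of $\{\sum y_j=0\}$. Therefore
\[
p=c(V_{>m})\,r^{3n-5}\int h(v,w,u+ry,V_{>m})\,dy .
\]
Differentiating where $r>0$ gives $(\nabla_v+v)p=p\,\EE[S_1-\varepsilon\mid v_1=v,v_2=w,V_{>m}]$, where
\[
\varepsilon=\frac1n\sum_{j=3}^mS_j+\frac{v_1-u}{r^2}\Big(\sum_{j=3}^mS_j\cdot(v_j-u)+3n-5\Big)-v_1 .
\]

Let $G$ be the event that $|\sum_{i\le m}v_i|\le m$ and $\sum_{i\le m}|v_i|^2\ge5m/2$. It depends only on $V_{>m}$. By chaos and the law of large numbers, as $N\to\infty$ and then $m\to\infty$, we have $\PP(G)\to1$, and $u\to0$, $r^2/n\to3$ in probability. On $G\cap\{(v_1,v_2)\in D_\rho\}$ and for $m$ large, $|u|\le2$ and $r^2\ge m$, so that
\[
|\varepsilon|\le C_\rho\Big(\Big|\frac1n\sum_{j=3}^mS_j\Big|+\Big|\frac1n\sum_{j=3}^mS_j\cdot v_j\Big|+|u|+\Big|\frac{3n-5}{r^2}-1\Big|\Big).
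\]
The last two terms are bounded on this event and tend to $0$ in probability. For the first two, let $Y_1,\dots,Y_N$ be exchangeable with zero sum. Truncating at level $K$ and using the variance of sampling without replacement,
\[
\EE\Big|\frac1n\sum_{j=3}^mY_j\Big|\le Kn^{-1/2}+2\,\EE\big[|Y_1|\ind_{|Y_1|>K}\big].
\]
By \eqref{eq:tangent} this applies to $Y_j=S_j$ and to $Y_j=S_j\cdot v_j$, and both are uniformly integrable. With $q=p\,\EE[S_1\mid v_1=v,v_2=w,V_{>m}]$, we conclude that
\begin{equation}\label{eq:gradp}
\LIM\EE\big[\ind_G\|(\nabla_v+v)p-q\|_{L^1(D_\rho)}\big]=0\qquad\text{for every }\rho .
\end{equation}

\emph{Step 2: the score of $f$.} Test \eqref{eq:gradp} against $\psi(v)\chi(w)$, with $\psi,\chi\in C_c^\infty$, and let $\chi\uparrow1$. This gives
\begin{equation}\label{eq:weakscore}
\lim_N\EE[S_1\cdot\psi(v_1)]=\int(v\cdot\psi-\dv\psi)\,df .
\end{equation}
The limit is at most $C\|\psi\|_{L^2(f)}$. Hence $(\nabla+v)f=sf$ for some $s\in L^2(f)$. It follows that $f\in W^{1,1}$ and $I(f\mid\gamma)<\infty$, and that the limit in \eqref{eq:weakscore} is $\int s\cdot\psi f$.

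\emph{Step 3: proof of (i) and (ii).} For $\Psi\in C_b(\RR^6)$, exchangeability gives
\[
\int\Psi p=\EE\Big[\frac1{m(m-1)}\sum_{i\ne j\le m}\Psi(v_i,v_j)\,\Big|\,V_{>m}\Big].
\]
So $\LIM\EE|\int\Psi(p-f\otimes f)|=0$ by chaos and the law of large numbers. By dominated convergence, $\LIM\EE\|p^\delta-(f\otimes f)^\delta\|_{L^1(D_\rho)}=0$ for each $\delta$. On the other hand, \eqref{eq:gradp} and its analogue in $w$ give $\LIM\EE[\ind_G\|p-p^\delta\|_{L^1(D_\rho)}]\le C_\rho\delta$. Letting $\delta\to0$ proves convergence in $L^1(D_\rho)$. Since $p$ and $f\otimes f$ are probability densities, (i) follows.

By (i), the relation $\EE[S_1\cdot\psi(v_1)]\to\int s\cdot\psi f$ extends from $C_c^\infty$ to bounded measurable $\psi$. Expanding the square gives (ii).

\emph{Step 4: proof of (iii).} The quantity to estimate is $\EE\int(q-f(v)f(w)s(v))\cdot\K\psi$. By uniform integrability, we may insert $\ind_G$ and replace $\K\psi$ by $\Psi=\chi\,\K\psi$, with $\chi$ a smooth cutoff equal to $1$ on a large ball. By Lemma \ref{lem:K}, $|\Psi|\le C_\chi$ and $\|\Psi-\Psi^\delta\|_{L^2}\le C_\chi\delta$. Write
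\[
\int(q-f(v)f(w)s(v))\cdot\Psi^\delta=\int(q-(\nabla_v+v)p)\cdot\Psi^\delta+\int(p-f\otimes f)(v\cdot\Psi^\delta-\dv_v\Psi^\delta).
\]
For fixed $\delta$, both terms vanish in the limit by \eqref{eq:gradp} and (i). By Cauchy--Schwarz, the square of the contribution of $\Psi-\Psi^\delta$ is at most
\[
C\,\EE\int(p+f\otimes f)|\Psi-\Psi^\delta|^2\le C_\chi\Big(\EE\|p-f\otimes f\|_{L^1}+K\delta^2+\int_{f\otimes f>K}f\otimes f\Big).
\]
Take $\LIM$, then $\delta\to0$, then $K\to\infty$.
\end{proof}

Letting $\psi\to s$ in $L^2(f)$ in part (ii), and using part (i), we obtain the following.

\begin{cor}\label{cor:char}
We have $\liminf_N\frac1NI(F^N\mid\sigma^N)\ge I(f\mid\gamma)$. The sequence is Fisher information chaotic if and only if $|S_1|^2$ is uniformly integrable and $S_1-s(v_1)\to0$ in probability.
\end{cor}

Such sequences always exist. We adapt the rescaling of \cite{CT} to Boltzmann's sphere.

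\begin{prop}[rescaled measures]\label{prop:rescaled}
Every centered density $f$ with energy $3$ and $I(f\mid\gamma)<\infty$ is the limit of a Fisher information chaotic sequence.
\end{prop}

\begin{proof}
Suppose first that $\int|v|^2|s|^2f<\infty$. Let $X\sim f^{\otimes N}$, let $P$ be the projection onto $\{\sum x_i=0\}$, and put $\varrho=|PX|/\sqrt{3N}$ and $\hat X=PX/\varrho$. The law $F^N$ of $\hat X$ is Kac chaotic to $f$ by the law of large numbers.

Let $\mathbf s=(s(X_i))_i$. For an antisymmetric matrix $\mathsf A=P\mathsf AP$ and a smooth function $\phi$ on $\SN$, integration by parts along the rotation $e^{\tau\mathsf A}$ gives
\[
\EE[\mathsf A\hat X\cdot\nabla\phi(\hat X)]=-\EE[\phi(\hat X)\,\mathsf A\hat X\cdot\varrho\,\mathbf s].
\]
So the score of $F^N$ is the tangential part of $\EE[\varrho\,\mathbf s\mid\hat X]$. Hence
\[
I(F^N\mid\sigma^N)\le\frac{\EE[|X|^2|\mathbf s|^2]}{3N}=(N-1)I(f\mid\gamma)+\frac13\int|v|^2|s|^2f ,
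\]
and Corollary \ref{cor:char} concludes this case.

In general, multiply $\sqrt f$ by a smooth cutoff at radius $n$ and restore the mass, mean and energy by an affine change. The resulting densities $f_n$ are covered by the first case, and they satisfy $f_n\to f$ and $I(f_n\mid\gamma)\to I(f\mid\gamma)$. Let $n=n(N)$ tend to infinity slowly enough.
\end{proof}

\section{Estimates along the flow}\label{sec:apriori}

From now on $(F_0^N)$ is admissible with limit $f_0$, and $J=\sup_N\frac1NI(F_0^N\mid\sigma^N)$. Constants may depend on $J$. The density $f_0$ has finite entropy by the Gaussian logarithmic Sobolev inequality. The next statement is Sznitman's theorem. Since we assume only two moments, a proof is given in the Appendix.

\begin{prop}\label{prop:kacchaos}
For each $t$, $(F_t^N)$ is Kac chaotic to $f_t$.
\end{prop}

For $K\ge1$ let $\theta_K(x)=|x|^4/(K+|x|^2)$. The variable $|S_1|^2$ is uniformly integrable if and only if $\lim_K\limsup_N\EE\,\theta_K(S_1)=0$.

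\begin{prop}[a priori estimates]\label{prop:apriori}
The following hold.
\begin{enumerate}
\item[(i)] $t\mapsto I(F_t^N\mid\sigma^N)$ is nonincreasing, and $\int_0^\infty\EE[B_{12}|\hat z\wedge(S_1-S_2)|^2]\,dt\le8J$.
\item[(ii)] $\EE B_{12}^{-2}\le1+J$ at all times, and, with $h'=h\circ R_{12}$,
\[
\int_0^\infty\!\!\iint B_{12}\,(h-h')\log\frac h{h'}\,dO\,d\sigma^N dt\le C .
\]
\item[(iii)] $\EE\,\theta_K(S_1(t))\le Ce^{Ct}\big(\EE\,\theta_K(S_1(0))+K^{-1/4}+N^{-1}\big)$.
\item[(iv)] $\int_t^{t+1}\EE[\langle v_1\rangle^{1/2}|S_1|^2]\,d\tau\le C$ for all $t$.
\end{enumerate}
\end{prop}

In particular $(F_t^N)$ is admissible at every time, and uniform integrability of $|S_1|^2$ propagates. Part (i) is the argument of \cite{GS,ISV,FM} carried out on the sphere. The proofs are in the Appendix.

These proofs, and the next section, start from the equation for $\nabla h$. Fix a pair $k<l$ and a matrix $O$, and write $R=R_{kl}$, $B=B_{kl}$, $h'=h\circ R$ and $\tilde S=R^T(S\circ R)$. Let $b$ be the Euclidean gradient of $B$. Its components are $\pm(v_k-v_l)/B$ at the places $k,l$, and zero elsewhere. Then
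\begin{equation}\label{eq:eta}
\eta:=\frac{\nabla B}B=\frac bB-\frac V{3N},\qquad|\eta|\le\frac{\sqrt2}B,\qquad R^T(b\circ R)=b,\qquad R^T(\eta\circ R)=\eta .
\end{equation}
For fixed $N$, the operator $L$ is bounded on $W^{1,1}(\SN)$ and on $W^{1,\infty}(\SN)$. Differentiating $\partial_th=Lh$ gives
\begin{equation}\label{eq:gradh}
\partial_t\nabla h=\frac1N\sum_{k<l}\int B\,\big[h'(\tilde S+\eta)-h(S+\eta)\big]\,dO .
\end{equation}

\section{The score of a tagged particle}\label{sec:score}

Fix $t>0$, and let $A$ be the event that particle $1$ does not collide during $[0,t]$. We write $s_t$ for the score of $f_t$. The goal of this section is the following result.

\begin{thm}[asymptotic formula for the score]\label{thm:score}
For any admissible initial sequence, the three quantities
\begin{gather}
S_1(t)-\EE[S_1(0)\ind_A\mid V(t)]-(s_t-\pi_ts_0)(v_1(t)),\label{eq:main}\\
\PP(A\mid V(t))-\pi_t(v_1(t)),\label{eq:back}\\
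\PP(A\mid V(0))-e^{-\Lambda_t(v_1(0))}\label{eq:forw}
\end{gather}
converge to $0$ in probability as $N\to\infty$.
\end{thm}

We argue by duality. Let $\phi=\phi^N:\SN\to\RR^3$ be measurable, symmetric in $v_2,\dots,v_N$, and bounded by $1$. Split the generator as
\[
L=L'-\nu^N+\frac1N\sum_{j\ge2}B_{1j}E_{1j},\qquad L'=\frac1N\sum_{2\le k<l}B_{kl}(E_{kl}-1),\qquad\nu^N=\frac1N\sum_{j\ge2}B_{1j},
\]
and put $\phi_\tau=e^{(t-\tau)(L'-\nu^N)}\phi$ for $0\le\tau\le t$. By the Feynman--Kac formula, $|\phi_\tau|\le1$ and $\phi_0(V(0))=\EE[\phi(V(t))\ind_A\mid V(0)]$. Below, $\phi_\tau$ is always evaluated at $V(\tau)$.

Let $\bar\phi_\tau$ be the $\sigma^N$-conditional expectation of $\phi_\tau$ given $(v_1,V_{>m})$.

\begin{lem}[untagged particles have small influence]\label{lem:influence}
We have
\begin{equation}\label{eq:influence}
\int_0^t\EE\Big[B_{23}\int|\phi_\tau\circ R_{23}-\phi_\tau|^2dO\Big]d\tau\le\frac CN .
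\end{equation}
Moreover, for every fixed $m\ge5$,
\[
\lim_{N\to\infty}\int_0^t\EE\big[\,|\phi_\tau-\bar\phi_\tau|+E_{12}|\phi_\tau-\bar\phi_\tau|\,\big]d\tau=0 .
\]
\end{lem}

\begin{proof}
Since $\partial_\tau\phi_\tau=-(L'-\nu^N)\phi_\tau$,
\[
\frac d{d\tau}\EE|\phi_\tau|^2\ge\EE\big[L'|\phi_\tau|^2-2\phi_\tau\cdot L'\phi_\tau\big]=\frac1N\binom{N-1}2\EE\Big[B_{23}\int|\phi_\tau\circ R_{23}-\phi_\tau|^2dO\Big].
\]
This gives \eqref{eq:influence}.

Call a uniformly bounded sequence $\chi^N(\tau,V)$ \emph{negligible} if $\int_0^t\EE|\chi^N|\,d\tau\to0$. By \eqref{eq:influence}, Cauchy--Schwarz and the bound on $\EE B_{23}^{-1}$ in Proposition \ref{prop:apriori}(ii), the sequence $\phi_\tau-E_{kl}\phi_\tau$ is negligible for each fixed pair $2\le k<l$.

We claim that each $E_{kl}$ preserves negligibility. Let $0\le\chi\le1$, $K\ge2$ and $\delta>0$. Then
\begin{align*}
\EE[E_{kl}\chi]&=\iint h'\chi\,dO\,d\sigma^N\\
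&\le K\,\EE\chi+\PP(B_{kl}<\delta)+\frac2{\delta\log K}\iint B_{kl}(h-h')\log\frac h{h'}\,dO\,d\sigma^N ,
\end{align*}
where the last term accounts for the set $\{h'>Kh,\ B_{kl}\ge\delta\}$. Integrate in time and apply Proposition \ref{prop:apriori}(ii). The claim follows on letting $N\to\infty$, then $K\to\infty$, then $\delta\to0$.

Let $T$ be the average of the operators $E_{kl}$ with $2\le k<l\le m$. By the claim, $\phi_\tau-T^n\phi_\tau=\sum_{j<n}T^j(\phi_\tau-T\phi_\tau)$ is negligible for each $n$.

Now fix $(v_1,V_{>m})$. The block $(v_2,\dots,v_m)$ ranges over a Boltzmann sphere of $m-1$ particles. On that sphere $T$ is a nonnegative self-adjoint contraction, and it has a spectral gap by the main theorem of \cite{CCL}, applied with constant collision rates. Hence, in $L^2$ of the uniform measure of the block, $\|T^n\phi_\tau-\bar\phi_\tau\|\le\lambda_m^n$ for some $\lambda_m<1$ depending only on $m$.

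Let $g$ be the conditional density of the block under $F^N_\tau$, with respect to that uniform measure. Then
\[
\EE|T^n\phi_\tau-\bar\phi_\tau|\le K\lambda_m^n+2\,\PP(g>K).
\]
The radius $r$ of the block sphere satisfies $\EE r^2\le3m$. By \eqref{eq:LSI} and $x\log x\ge-1$, we have $\EE[\ind_{r^2\le\rho}\log_+g]\le C\rho m+1$. Therefore
\[
\PP(g>K)\le\frac{3m}\rho+\frac{C\rho m+1}{\log K},
\]
which is small for large $K$, uniformly in $N$ and $\tau$. Choosing $K$ and then $n$ large shows that $\phi_\tau-\bar\phi_\tau$ is negligible. By the claim, so is $E_{12}|\phi_\tau-\bar\phi_\tau|$.
\end{proof}

We also need the equation for $f_\tau s_\tau=(\nabla+v)f_\tau$. For bounded $\psi$, put
\[
\K_0\psi(v,w)=\int\psi(v')\cdot O\hat z\,dO-\psi(v)\cdot\hat z ,
\]
and define $\Gamma_\tau\in L^1(\RR^3;\RR^3)$ by
\[
\int\psi\cdot\Gamma_\tau=\iint f_\tau(v)f_\tau(w)\,\big[s_\tau(v)\cdot\K\psi+\K_0\psi\big]\,dv\,dw .
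\]
Since $I(f_\tau\mid\gamma)\le J$, we have $\|\Gamma_\tau\|_{L^1}\le C$. For $\psi\in C_c^\infty$, integration by parts in $\RR^6$ gives
\begin{align*}
&\int\psi\cdot(\nabla+v)Q^+_\tau\\
&\quad=\iiint f_\tau(v)f_\tau(w)\,\psi(v')\cdot\Big[|v-w|\Big(\frac{1+O}2s_\tau(v)+\frac{1-O}2s_\tau(w)\Big)+O\hat z\Big]dO\,dv\,dw .
\end{align*}
The substitution $(v,w,O)\to(w,v,-O)$ fixes $v'$ and shows that the two score terms contribute equally. Thus $\Gamma_\tau=(\nabla+v)Q_\tau^+-f_\tau\nabla\nu_\tau$. By \eqref{eq:B}, $\partial_\tau(f_\tau s_\tau)=\Gamma_\tau-\nu_\tau f_\tau s_\tau$, and so
\begin{equation}\label{eq:duhamel}
\int_0^te^{-(\Lambda_t-\Lambda_\tau)}\Gamma_\tau\,d\tau=(s_t-\pi_ts_0)f_t .
\end{equation}

\begin{lem}[limits of test functions]\label{lem:test}
Every subsequence has a further subsequence for which there is a function $\psi_t$, with $|\psi_t|\le1$, such that for all bounded measurable $\chi:\RR^3\to\RR^3$,
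\begin{align}
\EE[\phi(V(t))\cdot\chi(v_1(t))]&\to\int\psi_t\cdot\chi\,f_t,\label{eq:tA}\\
\EE[\phi(V(t))\cdot\chi(v_1(t))\ind_A]&\to\int\psi_t\cdot\chi\,\pi_tf_t,\label{eq:tB}\\
\EE[\phi(V(t))\cdot(S_1(t)-S_1(0)\ind_A)]&\to\int\psi_t\cdot(s_t-\pi_ts_0)f_t.\label{eq:tC}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: two exact identities.} The operator $L'-\nu^N$ commutes with multiplication by functions of $v_1$. Hence
\begin{equation}\label{eq:ex1}
\frac d{d\tau}\EE[\phi_\tau\cdot\chi(v_1)]=\frac{N-1}N\,\EE\big[B_{12}E_{12}(\phi_\tau\cdot\chi(v_1))\big].
\end{equation}
By \eqref{eq:eta}, the first component of \eqref{eq:gradh} reads
\[
\partial_\tau\nabla_1h=(L'-\nu^N)\nabla_1h+\frac1N\sum_{j\ge2}\int\Big[\big(R_{1j}^T(B_{1j}\nabla h+b\,h)\circ R_{1j}\big)_1-b_1h\Big]dO-\frac{v_1}{3N}Lh ,
\]
where $b$ refers to the pair $(1,j)$. Integrate against $\phi_\tau$. The first term cancels with $\partial_\tau\phi_\tau$, because $L'-\nu^N$ is self-adjoint. In the second term, change variables by $R_{1j}$, and use the symmetry $(v_1,v_j,O)\to(v_j,v_1,-O)$ as above. We get
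\begin{equation}\label{eq:ex2}
\begin{split}
\frac d{d\tau}\EE[\phi_\tau\cdot S_1]={}&\frac{N-1}N\,\EE\Big[\int(\phi_\tau\circ R_{12})\cdot\big(B_{12}(1+O)S_1+O\hat z\big)\,dO-\phi_\tau\cdot\hat z\Big]\\
&-\frac1{3N}\EE[L(v_1\cdot\phi_\tau)].
\end{split}
\end{equation}
The time integral of the last term is $O(N^{-1/2})$. Indeed, the pairs containing particle $1$ contribute $O(1/N)$. For the other pairs, use Cauchy--Schwarz, \eqref{eq:influence} and the bound $\EE[|v_1|^2B_{23}]\le C$, which follows by averaging over the pair.

\emph{Step 2: removing the untagged particles.} Write $\bar\phi_\tau=\varphi_\tau(v_1;V_{>m})$, extended by $0$ outside the range of $v_1$. Then $\bar\phi_\tau\circ R_{12}=\varphi_\tau(v_1';V_{>m})$. Define the deterministic functions
\[
\psi^{N,m}_\tau(v)=\EE\,\varphi_\tau(v;V_{>m}(\tau)),\qquad\psi_\tau^N(v)=\EE[\phi_\tau\mid v_1(\tau)=v].
\]
For each $\tau$, the weights $B_{12}$ and $B_{12}|S_1|$ are uniformly integrable, and their means are bounded uniformly in $\tau$. So Lemma \ref{lem:influence} lets us replace $\phi_\tau$ by $\bar\phi_\tau$ in the time integrals of the right sides of \eqref{eq:ex1} and \eqref{eq:ex2}.

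After this replacement, the main term of \eqref{eq:ex2} is $\EE[S_1\cdot\K\varphi_\tau(v_1,v_2)+\K_0\varphi_\tau(v_1,v_2)]$. Apply Proposition \ref{prop:static}(i) and (iii) at each time $\tau$, and use dominated convergence in $\tau$. The right sides of \eqref{eq:ex1} and \eqref{eq:ex2} then become $\int\psi^{N,m}_\tau\cdot\chi\,Q_\tau^+$ and $\int\psi_\tau^{N,m}\cdot\Gamma_\tau$, up to errors whose $L^1(d\tau)$ norms vanish under $\LIM$.

Next, computing $\EE[\phi_\tau\cdot\chi(v_1)]$ in two ways, for arbitrary $|\chi|\le1$, gives
\[
\int|\psi_\tau^N-\psi_\tau^{N,m}|f_\tau\le\EE|\phi_\tau-\bar\phi_\tau|+2\,\EE\|p-f_\tau\otimes f_\tau\|_{L^1}.
\]
Since $f_\tau>0$ a.e., we may replace $\psi^{N,m}$ by $\psi^N$ in integrals against any element of $L^1([0,t]\times\RR^3)$. The parameter $m$ has now disappeared.

\emph{Step 3: passing to the limit.} Extract a subsequence along which $\psi^N\rightharpoonup\psi$ weakly-$*$ in $L^\infty([0,t]\times\RR^3)$ and $\psi_t^N\rightharpoonup\psi_t$ weakly-$*$ in $L^\infty(\RR^3)$. Proposition \ref{prop:static}(i) gives \eqref{eq:tA}. By \eqref{eq:ex1}, for every $r\in[0,t]$,
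\[
\EE[\phi_r\cdot\chi(v_1(r))]\to\int y_r\cdot\chi,\qquad y_r:=\psi_tf_t-\int_r^t\psi_\tau Q_\tau^+\,d\tau .
\]
The left side equals $\int\psi_r^N\cdot\chi f_r+o(1)$. Integrating against functions of $r$ shows that $y_r=\psi_rf_r$ for a.e.\ $r$.

Thus, for a.e.\ $v$, the function $r\mapsto y_r(v)$ is absolutely continuous and satisfies $\partial_ry=yQ^+/f$ on $(0,t]$. Comparing with \eqref{eq:B} gives $\partial_r(y/f)=\nu\,y/f$. Hence
\[
y_r=e^{-(\Lambda_t-\Lambda_r)}\psi_tf_r
\]
for $r\in(0,t]$, and by continuity also for $r=0$. Since $v_1(t)=v_1(0)$ on $A$, the case $r=0$ is \eqref{eq:tB}.

Finally, the left side of \eqref{eq:tC} is $\EE[\phi_t\cdot S_1(t)]-\EE[\phi_0\cdot S_1(0)]$. By \eqref{eq:ex2} and Step 2 it converges to $\int_0^t\int\psi_\tau\cdot\Gamma_\tau$. Insert $\psi_\tau=e^{-(\Lambda_t-\Lambda_\tau)}\psi_t$ and use \eqref{eq:duhamel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
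Put $\zeta=s_t-\pi_ts_0$. It belongs to $L^2(f_t)$, because $\pi_t^2f_t\le f_0$. Let $\zeta'$ be bounded, and set
\[
U=S_1(t)-\EE[S_1(0)\ind_A\mid V(t)]-\zeta'(v_1(t)).
\]
This is a function of $V(t)$ that is symmetric in the last $N-1$ velocities. Choose $\phi=U/|U|$, with $\phi=0$ where $U=0$. Then \eqref{eq:tA} and \eqref{eq:tC} give $\limsup_N\EE|U|\le\|\zeta-\zeta'\|_{L^1(f_t)}$. The law of $v_1(t)$ converges to $f_t$ in $L^1$, so letting $\zeta'\to\zeta$ proves the claim for \eqref{eq:main}.

For \eqref{eq:back}, let $e$ be a unit vector and let $\phi$ be $e$ times the sign of \eqref{eq:back}. Subtract \eqref{eq:tA} with $\chi=\pi_te$ from \eqref{eq:tB} with $\chi=e$. This shows convergence to $0$ in $L^1$.

For \eqref{eq:forw}, let $A_\tau$ be the event that particle $1$ does not collide during $[0,\tau]$. Differentiating $e^{\Lambda_\tau(v_1(0))}\PP(A_\tau\mid V(0))$ in $\tau$ shows that the $L^1$ norm of \eqref{eq:forw} is at most
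\[
\int_0^t\EE|\nu_\tau(v_1(\tau))-\nu^N(V(\tau))|\,d\tau .
\]
The integrand is bounded by the mean $1$-Wasserstein distance between the empirical measure and $f_\tau$. This distance is bounded, and it tends to $0$ by Proposition \ref{prop:kacchaos} and conservation of energy.
\end{proof}

\section{Fisher information chaos}\label{sec:fisher}

We can now prove the main results. Recall the definitions \eqref{eq:defs}. By Corollary \ref{cor:char}, $\Delta(t)\ge0$, with equality exactly when $(F_t^N)$ is Fisher information chaotic.

\begin{thm}[generation of Fisher information chaos]\label{thm:gen}
Let $(F_0^N)$ be admissible with limit $f_0$, and assume that $|S_1(0)|^2$ is uniformly integrable. Then, for all $t>0$,
\[
\Delta(t)\le\kappa_t\,\Delta(0),\qquad\kappa_t\le\exp\Big(-\frac{2t}{\sqrt{3+I(f_0\mid\gamma)}}\Big).
\]
For every $f_0$ and $t$, the constant $\kappa_t$ is the supremum of $\Delta(t)/\Delta(0)$ over all such sequences with $\Delta(0)>0$. For $f_0=\gamma$ it equals $e^{-2\sqrt{8/\pi}\,t}$.
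\end{thm}

\begin{proof}
\emph{The inequality.} Let $\psi$ and $\zeta'$ be bounded, and let $\zeta=s_t-\pi_ts_0$. Put
\[
Z=S_1(0)-\psi(v_1(0)),\qquad Y=\EE[Z\ind_A\mid V(t)].
\]
By \eqref{eq:main} and \eqref{eq:back},
\[
S_1(t)-(\pi_t\psi+\zeta')(v_1(t))=Y+(\zeta-\zeta')(v_1(t))+o(1)\quad\text{in probability}.
\]
The square of the left side is uniformly integrable by Proposition \ref{prop:apriori}(iii). So its $L^2$ norm can be estimated after truncation at a fixed level, where the $L^1$ convergence of the law of $v_1(t)$ applies. Together with Proposition \ref{prop:static}(ii), this gives
\[
\sqrt{\Delta(t)}\le\limsup_N\,(\EE|Y|^2)^{1/2}+\|\zeta-\zeta'\|_{L^2(f_t)} .
\]
Letting $\zeta'\to\zeta$, we find $\Delta(t)\le\limsup_N\EE|Y|^2$.

Now use the conditional Cauchy--Schwarz inequality, then \eqref{eq:back}, then \eqref{eq:forw}. Since $|Z|^2$ is uniformly integrable,
\begin{align*}
\EE|Y|^2&\le\EE\big[|Z|^2\ind_A\,\PP(A\mid V(t))\big]=\EE\big[|Z|^2\pi_t(v_1(0))\ind_A\big]+o(1)\\
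&=\EE\big[|Z|^2(\pi_te^{-\Lambda_t})(v_1(0))\big]+o(1)\le\kappa_t\,\EE|Z|^2+o(1).
\end{align*}
By Proposition \ref{prop:static}(ii), $\limsup_N\EE|Z|^2=\Delta(0)+\|s_0-\psi\|^2_{L^2(f_0)}$. Let $\psi\to s_0$.

\emph{The size of $\kappa_t$.} Apply Proposition \ref{prop:apriori}(i) and Corollary \ref{cor:char} to the sequence given by Proposition \ref{prop:rescaled}. This shows that $I(f_\tau\mid\gamma)\le I(f_0\mid\gamma)$. Also $\int|\nabla f_\tau|^2/f_\tau=3+I(f_\tau\mid\gamma)$. By Jensen's inequality and integration by parts,
\[
\frac2{\nu_\tau(v)}\le\int\frac{2f_\tau(w)}{|w-v|}\,dw=-\int\frac{w-v}{|w-v|}\cdot\nabla f_\tau(w)\,dw\le\sqrt{3+I(f_0\mid\gamma)} .
\]
Since $\pi_t\le1$, the bound on $\kappa_t$ follows. If $f_0=\gamma$, then $\pi_t=e^{-t\nu_0}$ and $\min\nu_0=\nu_0(0)=\sqrt{8/\pi}$.

\emph{Optimality.} Take a Fisher information chaotic sequence with limit $f_0$, a function $g\in C_c^\infty(\RR^3)$ and a unit vector $e$. Multiply the $N$-particle density by
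\[
1+N^{-2}\sum_ig(v_i)\sin(N^2e\cdot v_i)
\]
and normalize. The factor is $1+O(1/N)$ uniformly, so Kac chaos is preserved. Let $w_N(v)=g(v)\cos(N^2e\cdot v)\,e$. Up to an error tending to $0$ in $L^2$, the first component of the score increases by
\[
w_N(v_1)-\frac1N\sum_iw_N(v_i)-\frac{v_1}{3N}\sum_iv_i\cdot w_N(v_i).
\]
The two averages are bounded. They tend to $0$ in probability, by Proposition \ref{prop:static}(i) and the Riemann--Lebesgue lemma. So for the new sequence $|S_1(0)|^2$ is uniformly integrable, and $S_1(0)-(s_0+w_N)(v_1(0))\to0$ in probability.

Approximating $s_0$ by bounded functions, Theorem \ref{thm:score} then gives $S_1(t)-(s_t+\pi_tw_N)(v_1(t))\to0$ in probability. By uniform integrability and the Riemann--Lebesgue lemma,
\[
\Delta(0)=\frac12\int g^2f_0,\qquad\Delta(t)=\frac12\int g^2\pi_t^2f_t=\frac12\int g^2\,\pi_te^{-\Lambda_t}f_0 .
\]
The supremum of the ratio over $g$ is $\kappa_t$.
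\end{proof}

\begin{thm}[propagation of Fisher information chaos]\label{thm:prop}
Let $(F_0^N)$ be Fisher information chaotic to $f_0$. Then $(F_t^N)$ is Fisher information chaotic to $f_t$ for every $t\ge0$, and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\Big|\frac1NI(F_t^N\mid\sigma^N)-I(f_t\mid\gamma)\Big|=0 .
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:char}, Theorem \ref{thm:gen} applies with $\Delta(0)=0$. This gives the first assertion. The functions $t\mapsto\frac1NI(F_t^N\mid\sigma^N)$ are nonnegative and nonincreasing. Their pointwise convergence is therefore uniform, provided the limit $I(f_t\mid\gamma)$ is continuous and tends to $0$ at infinity. We check these two facts.

By Corollary \ref{cor:char}, $(v_1,v_2,S_1,S_2)$ at time $t$ converges in law to $(v,w,s_t(v),s_t(w))$ under $f_t\otimes f_t$. So Fatou's lemma transfers the bounds (i), (iii) and (iv) of Proposition \ref{prop:apriori} to $f_t$.

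\emph{Continuity.} By (iii), $\int f_t\,\theta_K(s_t)\to0$ as $K\to\infty$, locally uniformly in $t$. The difference
\[
I(f_t\mid\gamma)-\int f_t\,\theta_K(s_t)=\int\frac{Kf_t|s_t|^2}{K+|s_t|^2}
\]
is the integral of a Lipschitz function of $(f_t,f_ts_t)$. Both $f_t$ and $f_ts_t$ are continuous in $L^1$, by their equations. Hence $I(f_t\mid\gamma)$ is a locally uniform limit of continuous functions.

\emph{Decay.} By (i) and (iv), there are times $t_n\to\infty$ such that $f=f_{t_n}$ and $s=s_{t_n}$ satisfy
\[
\int\langle v\rangle^{1/2}|s|^2f\le C,\qquad\iint\frac{|(v-w)\wedge(s(v)-s(w))|^2}{|v-w|}f(v)f(w)\,dv\,dw\to0 .
\]
We argue as for the Landau entropy production \cite{DV}. Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$. Then
\[
\iint\chi(v)\chi(w)\,|(v-w)\wedge(s(v)-s(w))|^2f(v)f(w)\,dv\,dw\to0 .
\]
Expand the square. The cross term is a finite sum of products of components of integrals
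\[
\int\chi P\,sf=\int f\,\big(v\chi P-\nabla(\chi P)\big),
\]
with $P$ a polynomial. These integrals tend to $0$ because $f_{t_n}\to\gamma$. For the same reason, $\int\chi(w)f(w)|(v-w)\wedge y|^2dw\ge c|y|^2$ for all $y$, all $v\in\operatorname{supp}\chi$ and all large $n$. Therefore $\int\chi|s|^2f\to0$. The weighted bound now gives $I(f_{t_n}\mid\gamma)\to0$, and $I(f_t\mid\gamma)$ is nonincreasing.
\end{proof}

\section{Kac's one-dimensional model}\label{sec:kac}

In Kac's original model the state space is $\{V\in\RR^N:|V|^2=N\}$. A collision applies a Haar-distributed element of $O(2)$ to $(v_k,v_l)$, and $B_{kl}=1$. The limit is the Boltzmann--Kac equation, for which $\nu_t=1$. The definitions above carry over, with energy $1$ in place of $3$.

\begin{thm}[Fisher information chaos in Kac's model]\label{thm:kac}
Theorem \ref{thm:score} holds for Kac's model. So do the inequality and the optimality statement in Theorem \ref{thm:gen}, with
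\[
\kappa_t=e^{-2t}\esssup\frac{f_0}{f_t}\le e^{-t}.
\]
Fisher information chaos propagates, with convergence uniform on bounded time intervals. In particular, this applies to the rescaled tensor products of \cite{CT}, for every $f_0$ with unit energy and $I(f_0\mid\gamma)<\infty$.
\end{thm}

\begin{proof}
We list the changes in the proofs.

In Proposition \ref{prop:static}, take $u=0$, drop the term $\frac1n\sum S_j$, and replace $3n-5$ by $n-2$. Take $G=\{\sum_{i\le m}v_i^2\ge m/2\}$. With $r^2=v^2+w^2$, the operator $\K$ becomes
\[
\K\psi(v,w)=\frac1\pi\int_0^{2\pi}\cos\alpha\ \psi(v\cos\alpha+w\sin\alpha)\,d\alpha=\frac{2v}{\pi r^2}\int_{-r}^r\frac{x\,\psi(x)}{\sqrt{r^2-x^2}}\,dx .
\]
The kernel is continuous in $r>0$ with values in $L^1(dx)$. Thus the functions $\K\psi$ with $|\psi|\le1$ are uniformly bounded, and equicontinuous away from the origin. This gives $\|\Psi-\Psi^\delta\|_{L^2}\to0$ uniformly in $\psi$, which is all that Step 4 uses. Proposition \ref{prop:rescaled} is replaced by the result of \cite{CT}.

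Proposition \ref{prop:kacchaos} is Kac's theorem \cite{Kac}. Since $\eta=0$, the monotonicity of $I$ follows at once from \eqref{eq:convex} below. In the proof of Proposition \ref{prop:apriori}(iii), the error terms vanish, and the upper bound $2K\omega_k\omega_l$ in \eqref{eq:povzner} suffices because the rates are constant. The entropy bound in (ii) is unchanged.

In Section \ref{sec:score} we have $\K_0=0$, the last term of \eqref{eq:ex2} is absent, and the spectral gap is that of \cite{Janvresse}. It remains to check that $f_t>0$ for $t>0$. Let $a_t$ be the radius of the smallest centered interval that supports $f_t$. The gain term at time $\tau$ is positive on $\{|v|<\sqrt2\,a_\tau\}$. By Duhamel's formula, $a_t$ is nondecreasing and $f_t>0$ on $\{|v|<\sqrt2\,a_\tau\}$ for every $\tau<t$. This forces $a_t=\infty$ for all $t>0$, and hence $f_t>0$.

The proofs of the inequality, of its optimality and of the continuity of $I(f_t\mid\gamma)$ are unchanged.
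\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

All three standard notions of chaos (Kac, entropic and Fisher information chaos) are now known to propagate for hard spheres. For the last one, we have also found the exact rate at which it is generated. Generation depends on fixing the conserved quantities. On $\RR^{3N}$, the densities proportional to $\gamma^{\otimes N}(1+\frac12\cos(e\cdot\sum_iv_i))$, with $e$ a unit vector, are stationary and Kac chaotic to $\gamma$, and they have a positive defect.

Several questions are left open. Our results give no rate in $N$. We do not know whether the defect decays exponentially, with some other constant, when $|S_1(0)|^2$ is not uniformly integrable. Finally, we have not treated kernels without angular cutoff. For those the collision frequency is infinite, so the formula for $\kappa_t$ suggests that Fisher information chaos appears instantly.

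\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:K}]
The bound in $L^\infty$ is clear. Put $x=(v+w)/2$ and $r=|v-w|/2$. The vector $\xi=O\hat z$ is uniform on $S^2$, and the conditional mean of $O^T$ given $\xi$ is $\hat z\xi^T$. So
\[
\K\psi=2r\int_{S^2}\big(\psi(x+r\xi)+\hat z\ \xi\cdot\psi(x+r\xi)\big)\,d\xi .
\]
On $D_\rho$, only the values of $\psi$ in a bounded set matter, so we may assume $\|\psi\|_{L^2}\le C_\rho\|\psi\|_\infty$.

For $P\in\{1,\xi_1,\xi_2,\xi_3\}$, let $U(x,r)=r\int P(\xi)\psi(x+r\xi)\,d\xi$. Its Fourier transform in $x$ is $r\,a(rk)\hat\psi(k)$, where $a(k)=\int P(\xi)e^{ik\cdot\xi}d\xi$. The function $a$ is $\sin|k|/|k|$ or, up to a constant, one of its first derivatives. Hence $|a|+|\nabla a|\le C/(1+|k|)$. It follows that $U/r$, $\nabla_xU$ and $\partial_rU$ are bounded in $L^2(dx)$ by $C\|\psi\|_{L^2}$, uniformly in $r$. Since $|\nabla\hat z|\le C/r$, the lemma follows.
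\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kacchaos}]
We follow \cite{Sznitman}. Let $\mu_t^N$ be the empirical measure. It takes values in the weakly compact set of probability measures with energy at most $3$. For $\chi\in C_b(\RR^3)$, the process
\[
\int\chi\,d\mu_t^N-\int\chi\,d\mu_0^N-\int_0^t\!\iiint|v-w|\,(\chi(v')-\chi(v))\,dO\,\mu_\tau^N(dv)\mu_\tau^N(dw)\,d\tau
\]
is a martingale with jumps $O(1/N)$ and variance $O(t/N)$. The drift is bounded and continuous on that compact set. Hence $(\mu^N)$ is tight. Every limit point is almost surely a measure solution of \eqref{eq:B} that starts from $f_0$ and whose energy never exceeds its initial value. Such a solution conserves energy and is unique \cite[Theorem 1.5]{LM1}. Thus $\mu_t^N\to f_t$ in probability, which is equivalent to Kac chaos.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
We may assume that $h_0$ is smooth and positive. Indeed, approximate $\sqrt{h_0}$ in $H^1$ by the heat flow of the sphere. The initial values of the functionals below then converge, and $h_t$ converges in $W^{1,1}$, so Fatou's lemma applies at later times. Monotonicity for general data follows by restarting at any time. Under this assumption $h_t$ is Lipschitz, bounded below, and $C^1$ in time.

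Let $\Theta(V,S)$ be convex in $S$, with bounded second derivatives in $S$. By \eqref{eq:gradh}, with all derivatives of $\Theta$ taken in $S$ at the point $(V,S)$,
\begin{equation}\label{eq:identity}
\frac d{dt}\EE\,\Theta=\frac1N\sum_{k<l}\iint B\Big\{h'\big[\Theta+\nabla\Theta\cdot(\tilde S+\eta-S)\big]-h\big[\Theta+\nabla\Theta\cdot\eta\big]\Big\}dO\,d\sigma^N .
\end{equation}
The first bracket is at most $\Theta(V,\tilde S+\eta)$. The change of variables $(V,O)\to(RV,O^{-1})$ then gives
\begin{equation}\label{eq:convex}
\frac d{dt}\EE\,\Theta\le\frac1N\sum_{k<l}\EE\,B\int\big[\Theta(RV,R(S+\eta))-\Theta-\nabla\Theta\cdot\eta\big]dO .
\end{equation}

\emph{Proof of (i).} Take $\Theta=|S|^2$ in \eqref{eq:identity}, put $X=S-\tilde S$, and symmetrize by the same change of variables:
\[
\frac d{dt}\EE|S|^2=\frac1N\sum_{k<l}\iint B\Big[-\frac{h+h'}2|X|^2+(h'-h)\,X\cdot\eta\Big]dO\,d\sigma^N .
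\]
The orbit of $V$ under the collisions of $k$ and $l$ is a $2$-sphere of radius $r=B/\sqrt2$. Let $\parallel$ denote the component tangent to this orbit. We have $\eta_\parallel=0$ and $|\eta|\le1/r$. Maximizing over the normal component of $X$ bounds the bracket by
\[
-\frac{h+h'}2|X_\parallel|^2+\frac1{r^2}\big(\sqrt h-\sqrt{h'}\big)^2 .
\]
By the Poincar\'e inequality on the orbit, the average of the last term is at most that of $\frac14h|S_\parallel|^2$. The first term has the same integral as $-h|X_\parallel|^2$. Moreover $\int\tilde S\,dO=\nabla E_{kl}\log h$ is normal to the orbit, so $\int|X_\parallel|^2dO\ge|S_\parallel|^2$. For the pair $(1,2)$, $|S_\parallel|^2=\frac12|\hat z\wedge(S_1-S_2)|^2$. Altogether, for $N\ge3$,
\[
\frac d{dt}\EE|S_1|^2\le-\frac{3(N-1)}{16N}\,\EE[B_{12}|\hat z\wedge(S_1-S_2)|^2]\le-\frac18\,\EE[B_{12}|\hat z\wedge(S_1-S_2)|^2].
\]

\emph{Proof of (ii).} The Laplacian of $\log B_{12}$ on $\SN$ is $2B_{12}^{-2}-\frac{3N-5}{3N}$. Integrating by parts and using \eqref{eq:tangent},
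\[
2\,\EE B_{12}^{-2}-1\le-\EE\big[B_{12}^{-1}\hat z\cdot(S_1-S_2)\big]\le\EE B_{12}^{-2}+\EE|S_1|^2 .
\]
This is the first bound. The triple integral in (ii) is $4/(N-1)$ times the total entropy dissipated. That total is at most $\int h_0\log h_0\,d\sigma^N$, which is at most $CN$ by \eqref{eq:LSI}.

\emph{Proof of (iii).} This is a Povzner inequality for the score. Let $\omega(a)=a/(1+a)$, so that $\theta_K(x)=|x|^2-K\omega(|x|^2/K)$. The function $\theta_K$ is convex, and
\[
|\nabla\theta_K(x)|\le2|x|^2K^{-1/2},\qquad|\nabla^2\theta_K(x)|\le C\min(1,|x|^2/K).
\]
Apply \eqref{eq:convex} to $\Theta=\sum_i\theta_K(S_i)$. Let $x=(S_k,S_l)$. By Taylor's formula and \eqref{eq:eta}, $B$ times the bracket in \eqref{eq:convex} is at most
\[
B\,[\Theta(RS)-\Theta(S)]+\frac{C|x|^2}{\sqrt K}+\frac CB\min\Big(1,\frac{|x|^2+B^{-2}}K\Big)+\frac{CB}N .
\]
The last term comes from the coordinates other than $k$ and $l$. Distinguish the cases $B<K^{-1/4}$ and $B\ge K^{-1/4}$, and use (i) and (ii). The three error terms then have total expectation at most $C(K^{-1/4}+N^{-1})$.

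For the main term, let $a_i=|S_i|^2/K$ and $\omega_i=\omega(a_i)$, and mark post-collisional values with primes. The function
\[
d(a,\tilde a)=\omega(a)+\omega(\tilde a)-\omega(a+\tilde a)=\omega(a)\,\omega(\tilde a)\,\frac{2+a+\tilde a}{1+a+\tilde a}
\]
lies between $\omega(a)\omega(\tilde a)$ and $2\omega(a)\omega(\tilde a)$. Since $a_k'+a_l'=a_k+a_l$,
\[
\Theta(RS)-\Theta(S)=K\big(d(a_k,a_l)-d(a_k',a_l')\big).
\]
Now $2|S_k'|^2=|S_k|^2+|S_l|^2+(S_k+S_l)\cdot O(S_k-S_l)$, and the cosine of the angle in the last product is uniform on $[-1,1]$. So, with probability at least $\frac12$, both $a_k'$ and $a_l'$ are at least $\frac14(a_k+a_l)$. On that event $d(a_k',a_l')\ge\frac1{32}(\omega_k^2+\omega_l^2)$. Therefore
\begin{equation}\label{eq:povzner}
\int[\Theta(RS)-\Theta(S)]\,dO\le K\Big(2\omega_k\omega_l-\frac{\omega_k^2+\omega_l^2}{64}\Big).
\end{equation}
We have $B_{kl}\le|v_k|+|v_l|$. Since the total momentum vanishes, we also have $\frac1N\sum_lB_{kl}\ge|v_k|$. With $\bar\omega=\frac1N\sum_i\omega_i$, the main term is thus at most
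\[
K\sum_k|v_k|\Big(2\omega_k\bar\omega-\frac{\omega_k^2}{64}\Big)\le64K\bar\omega^2\sum_k|v_k|\le CK\sum_k\omega_k^2\le C\,\Theta(S).
\]
Divide by $N$ and apply Gronwall's lemma.

\emph{Proof of (iv).} Apply \eqref{eq:convex} to $\Theta=\sum_i(2-\varpi(v_i))|S_i|^2$, where $\varpi(v)=\langle v\rangle^{-1/2}$. For each pair, the terms involving $\eta$ are at most $C(|S_k|+|S_l|+B^{-1})$. The terms bilinear in $S_k$ and $S_l$ sum to at most $\frac CN\sum_{k<l}B_{kl}|S_k||S_l|\le C|S|^2$.

Let $O_\pm=(1\pm O)/2$, so that $|O_+y|^2+|O_-y|^2=|y|^2$. The term quadratic in $S_k$ that comes from the pair $\{k,l\}$ is $B_{kl}$ times
\[
\int\Big[\big(\varpi(v_k)-\varpi(v_k')\big)|O_+S_k|^2+\big(\varpi(v_k)-\varpi(v_l')\big)|O_-S_k|^2\Big]dO .
\]
Suppose that $|v_k|\ge10$ and $|v_l|\le|v_k|/10$. Then $\varpi(v_k')$ and $\varpi(v_l')$ are always at least $0.99\,\varpi(v_k)$. With probability at least $\frac12$, both outgoing energies are at most $\frac34$ of their sum, and then both weights are at least $1.05\,\varpi(v_k)$. So the integral is at most $-0.01\,\varpi(v_k)|S_k|^2$, while $B_{kl}\ge0.9|v_k|$.

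In all other cases the integral is at most $|S_k|^2$, and $B_{kl}\le10+11|v_l|$. At most a fraction $300/|v_k|^2$ of the indices $l$ satisfy $|v_l|>|v_k|/10$. Averaging over $l$ therefore gives at most $(C-c\langle v_k\rangle^{1/2})|S_k|^2$. Using (i) and (ii),
\[
\frac d{dt}\EE\big[(2-\varpi(v_1))|S_1|^2\big]\le C-c\,\EE\big[\langle v_1\rangle^{1/2}|S_1|^2\big].
\]
Integrating over $[t,t+1]$ completes the proof.
\end{proof}

\end{document}
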